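# Selection without monotonicity for degenerate viscous Hamilton–Jacobi equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Zhu proved that the solutions of $f(x,\lambda u)+H(x,Du)+\lambda V=\operatorname{tr}(AD^2u)+c$ converge as $\lambda\to0^+$ when $\partial_rf>0$, and they identified the limit. We show that their selection formula holds for every potential $V$ if and only if $\partial_rf(\cdot,0)$ has positive mean against every Mather measure. If only some Mather measure gives a positive mean, we find a threshold for solvability and prove that below it the maximal solution converges. No assumption on the Aubry set or the Mather quotient is needed, so this is new even for first-order equations. Both results follow from a selection theorem for general continuous perturbations $\lambda G(x,Du,u)$ of fully nonlinear Bellman equations.

## 1. Introduction

### 1.1. Previous results

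Chen and Zhu [CZ] study the equation
$$f(x,\lambda u)+H(x,Du)+\lambda V(x)=\operatorname{tr}(A(x)D^2u)+c\quad\text{in }\mathbb T^n,$$
where $c$ is the ergodic constant. They assume that:

- $H\in C^2$ is strictly convex and superlinear in $p$, with $|D_xH|\le C(1+|H|)$;
- $A\in C^2$ is positive semidefinite and $V$ is Lipschitz;
- $f\in C^1$, $f(\cdot,0)=0$ and $\partial_rf>0$.

Put $a=\partial_rf(\cdot,0)$. Their main theorem says that the solution converges to the largest solution $w$ of the ergodic problem with $\int(aw+V)\,d\mu\le0$ for all $\mu$ in a certain family of Mather measures. It extends the first-order results [DFIZ, C] and follows the second-order results [MT, IMT, Zh]. To my knowledge, every selection theorem for degenerate second-order equations assumes pointwise monotonicity in $u$.

More is known when $A\equiv0$.

- Zavidovique [Za] and Chen–Fathi–Zavidovique–Zhang [CFZZ] allow degenerate nondecreasing discounts. The condition "$\int a\,d\mu>0$ for every Mather measure" comes from [CFZZ].
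- Davini–Ni–Yan–Zavidovique [DNYZ] keep this condition and drop monotonicity. They prove that bounded families of solutions converge, and they prove existence for linear $f$.
- Ni and Zavidovique [NZ] treat strictly increasing discounts with leading term $\operatorname{sgn}(r)|r|^q$.
- Ni–Yan–Zavidovique [NYZ] allow means of both signs, for linear $f$ and constant $V$. They assume that $a>0$ on an isolated part of the Aubry set, and that $\int a\,d\mu<0$ for the Mather measures carried by the rest. They also assume that the Mather quotient has zero one-dimensional Hausdorff measure, and that strict subsolutions exist with a uniform lower bound. They prove that the maximal solution converges. It is noted in [NZ] that the method there does not remove the hypothesis on the quotient.

### 1.2. Setting

Let $I$ be a compact metric space, and put
$$F(x,p,X)=\max_{\alpha\in I}\{-\operatorname{tr}(A(x,\alpha)X)+H(x,p,\alpha)\},\qquad F[u]=F(x,Du,D^2u).$$
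We assume throughout:

- **(A1)** $A=\sigma\sigma^T$, where $\sigma$ is continuous, and Lipschitz in $x$ uniformly in $\alpha$.
- **(A2)** $H$ is continuous, convex in $p$, and superlinear in $p$ uniformly in $(x,\alpha)$.
- **(A3)** Either $A\equiv0$, or $|H(x,p,\alpha)-H(y,p,\alpha)|\le\gamma_0|x-y|(1+|H(x,p,\alpha)|)$.

The hypotheses of [CZ] imply these with $I$ a single point, by Gronwall's inequality and the Lipschitz continuity of $\sqrt A$.

Solutions, subsolutions and supersolutions are meant in the viscosity sense, and are continuous unless stated otherwise. We write $\|\cdot\|$ for the sup norm and $B_R=\{u\in C(\mathbb T^n):\|u\|\le R\}$.

As shown below, there is a unique constant $c$ for which
$$F[u]=c\quad\text{in }\mathbb T^n \tag{E}$$
has a solution. Let $\mathcal S$ be the set of solutions of (E).

For $z=(x,v,\alpha)\in Z=\mathbb T^n\times\mathbb R^n\times I$, set
$$L(z)=\sup_p\{p\cdot v-H(x,p,\alpha)\},\qquad \mathcal L\phi(z)=v\cdot D\phi(x)-\operatorname{tr}(A(x,\alpha)D^2\phi(x)).$$
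A probability measure $\mu$ on $Z$ is *closed* if $\int|v|\,d\mu<\infty$ and $\int\mathcal L\phi\,d\mu=0$ for all $\phi\in C^2(\mathbb T^n)$. The *Mather measures* are the closed measures minimizing $\int L\,d\mu$. They form a nonempty compact convex set $\mathcal M$ (Lemma 3.1).

### 1.3. Results

Let $V$, $f$ and $\partial_rf$ be continuous, with $f(\cdot,0)=0$. No sign condition is imposed. Consider
$$f(x,\lambda u)+F[u]+\lambda V(x)=c. \tag{E$_\lambda$}$$
With $a=\partial_rf(\cdot,0)$, define
$$m_-=\min_{\mu\in\mathcal M}\int a\,d\mu,\qquad m_+=\max_{\mu\in\mathcal M}\int a\,d\mu,\qquad \Gamma(w)=\max_{\mu\in\mathcal M}\int(aw+V)\,d\mu,$$
$$\kappa=\inf_{w\in\mathcal S}\Gamma(w),\qquad \mathcal E=\{w\in\mathcal S:\Gamma(w)\le0\},\qquad u_0=\sup_{w\in\mathcal E}w .$$
A solution $u\in B_R$ is called *maximal in $B_R$* if it lies above every subsolution $w$ with $w\le R$.

**Theorem 1.**

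1. *Suppose $m_->0$. Then $u_0\in\mathcal E$. For every $R>\|u_0\|$ and all small $\lambda$, equation $(E_\lambda)$ has exactly one solution $u_\lambda$ in $B_R$, and $u_\lambda\to u_0$ uniformly. If $f$ is nondecreasing in $r$, there is no other solution in $C(\mathbb T^n)$.*
2. *Suppose $m_-\le0<m_+$. Then $\kappa$ is finite.*
   - *If $\kappa<0$, then $u_0\in\mathcal E$. For every $R>\|u_0\|$ and all small $\lambda$ there is a maximal solution $u_\lambda$ in $B_R$, and $u_\lambda\to u_0$ uniformly. If $f$ is convex in $r$, for example linear, then $u_\lambda$ lies above all subsolutions.*
   - *If $\kappa>0$, then for every $R$ there is no solution in $B_R$ once $\lambda$ is small.*
3. *Suppose $m_+\le0$. Then $\mathcal E=\emptyset$ or $u_0\equiv+\infty$.*

*In particular, $(E_\lambda)$ has solutions converging uniformly to $u_0$ for every Lipschitz $V$ if and only if $m_->0$.*

We deduce this from a result on the general equation
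$$F[u]+\lambda G_\lambda(x,Du,u)=c, \tag{P$_\lambda$}$$
under the following assumption.

- **(G)** $G_\lambda$ and $G$ are continuous, $G_\lambda\to G$ locally uniformly, and $\limsup_{\lambda\to0}\sup_{x,\,p,\,|r|\le R}|G_\lambda|<\infty$ for each $R$. Either $G$ is independent of $p$, or $H$ is strictly convex in $p$.

No monotonicity or convexity of $G_\lambda$ is assumed. Remark 7.1 treats unbounded growth in $p$.

Put $g(z,r)=G(x,D_vL(z),r)$, or $g(z,r)=G(x,r)$ if $G$ is independent of $p$. Extending the notation above, set
$$\Gamma(w)=\max_{\mu\in\mathcal M}\int g(z,w(x))\,d\mu(z),$$
$$\mathcal E=\{w\in\mathcal S:\Gamma(w)\le0\},\qquad \mathcal E^\circ=\{w\in\mathcal S:\Gamma(w)<0\}.$$

**Theorem 2.** *Assume (G). Suppose that $\mathcal E^\circ\ne\emptyset$ and that $\mathcal E$ is bounded above. Let $u^-=\sup\mathcal E^\circ$ and $u^+=\sup\mathcal E$, and fix $R>\max\{\|u^-\|,\|u^+\|\}$.*

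- **(a)** *For small $\lambda$, equation $(P_\lambda)$ has a maximal solution $u_\lambda$ in $B_R$, and $\|u_\lambda\|<R$. This family is precompact. Each limit point $u$ as $\lambda\to0$ belongs to $\mathcal E$ and satisfies $u^-\le u\le u^+$.*
- **(b)** *The maximal solutions converge for every family $G_\lambda\to G$ satisfying (G) if and only if $u^-=u^+$.*
- **(c)** *If $G$ is convex in $r$, then $u^-=u^+$. For arbitrary $G$, this equality holds for $G-s$ for all but countably many of the constants $s$ for which $G-s$ satisfies the hypotheses.*
- **(d)** *Suppose $\Gamma(w-t)<0$ for all $w\in\mathcal E$ and $t>0$. Then $u^-=u^+$, and every family of solutions in $B_R$ converges uniformly to $u^+$.*

With no hypothesis on $\mathcal E$, we determine all possible limits.

**Theorem 3.** *Let $G$ be as in (G), and let $u\in C(\mathbb T^n)$. The following are equivalent.*

- **(a)** *For some family $G_\lambda\to G$ satisfying (G) and some $\lambda_j\to0$, the function $u$ is a uniform limit of solutions of $(P_{\lambda_j})$.*
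- **(b)** *$u\in\mathcal E$, and for each $w\in\mathcal S$ there is $\mu\in\mathcal M$ with $\int g(z,u(x))\,d\mu=0$ and $w-u=\max(w-u)$ $\mu$-a.e.*

### 1.4. What is new

Theorem 1(1) replaces the hypothesis $\partial_rf>0$ of [CZ] by a necessary and sufficient one. It also drops smoothness and strict convexity of $H$, and allows fully nonlinear operators. Our formula uses all Mather measures. Under the hypotheses of [CZ] it agrees with theirs, since both describe the same limit. Existence and uniqueness for nonlinear non-monotone $f$ go beyond [DNYZ] even when $A\equiv0$.

Theorem 1(2) needs only one Mather measure with positive mean. Adding a constant to $V$ adds the same constant to $\kappa$. So, on the torus and for all but one value of that constant, it removes the hypotheses of [NYZ] on the Mather quotient and on the sign pattern. Proposition 6.3 treats the remaining value, for second-order equations, under hypotheses that hold in [NYZ].

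Theorems 2 and 3 appear to have no counterpart even for $A\equiv0$. For example, Theorem 2(d) covers $G=b(x)\operatorname{sgn}(r)|r|^q+V(x)$ with $b>0$ and $q>0$. This extends the power discounts of [NZ] to second-order equations with a potential. Corollary 2.4 answers the question on smooth subsolutions raised in [CZ, §4].

We do not obtain rates, and we do not settle the case $\kappa=0$ in general. The first-order papers above also cover closed manifolds, and some allow $p$-dependent discounts without strict convexity. We do not treat these variants.

**Method.** The main step is Lemma 3.3. Convex duality turns the inequality $\Gamma(w)<0$ into a classical strict subsolution of $(P_\lambda)$ within $O(\lambda)$ of $w$. This replaces both the adjoint method and the comparison principle for $(P_\lambda)$, which can fail. Duality for second-order Mather measures goes back to [Go, IMT], and our use of correctors is in the spirit of [Ev].

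## 2. Viscosity tools

We view functions on $\mathbb T^n$ as periodic functions on $\mathbb R^n$. From [CIL] we use stability, Perron's method, the basic properties of sup-convolutions, and the following form of [CIL, Theorem 3.2].

Write $X\le_kY$ if $\xi\cdot X\xi-\xi'\cdot Y\xi'\le k|\xi-\xi'|^2$ for all $\xi,\xi'$. Let $u$ be upper semicontinuous, let $u'$ be lower semicontinuous, and let $(x,y)$ maximize $u(x)-u'(y)-\Phi(x-y)$. Then, with $p=D\Phi(x-y)$, there are
$$(p,X)\in\bar J^{2,+}u(x),\qquad (p,Y)\in\bar J^{2,-}u'(y),\qquad X\le_kY.$$
Here $k=3/\eta$ if $\Phi=|\cdot|^2/(2\eta)$, and $k=3K/|x-y|$ if $\Phi=K|\cdot|$ and $x\ne y$.

If $A\equiv0$, then Lemmas 2.1 and 2.2 and Corollary 2.4 are classical. Indeed, subsolutions of $F\le M$ are equi-Lipschitz by coercivity, and one can smooth them by mollification and Jensen's inequality. In proving these three statements we therefore assume the inequality in (A3). Apart from Remark 7.1, it is used nowhere else.

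Adding a constant to $H$ and to $c$, we may assume $H\ge1$. Put $\gamma=2\gamma_0+1$ and $h(s)=\min\{H(x,p,\alpha):|p|=s\}$. There is a constant $C_0\ge\operatorname{Lip}(\sigma)^2$ such that
$$F(y,p,Y)+d\,h(|p|)\le(1+\gamma d)F(x,p,X)+C_0kd^2\quad\text{if }X\le_kY,\ |x-y|\le d. \tag{2.1}$$

To see this, let $t=\sqrt{1+\gamma d}$. By (A3),
$$H(y,p,\alpha)+dH(x,p,\alpha)\le t^2H(x,p,\alpha).$$
Applying $X\le_kY$ to the columns of $t\sigma(x,\alpha)$ and $\sigma(y,\alpha)$ gives, in the Frobenius norm,
$$t^2\operatorname{tr}(A(x,\alpha)X)-\operatorname{tr}(A(y,\alpha)Y)\le k|t\sigma(x,\alpha)-\sigma(y,\alpha)|^2\le C_0kd^2.$$
Adding and maximizing over $\alpha$ proves (2.1). The factor $t$ is a device from [CLP, AT], also used in [CZ].

**Lemma 2.1 (comparison).** *Let $\Psi(x,p,r)$ be the sum of a Lipschitz function and a continuous function of $x$. Suppose that $\Psi$ is bounded for bounded $r$, and that $\Psi-br$ is nondecreasing in $r$ for some $b>0$. Then comparison holds for bounded semicontinuous sub- and supersolutions of $F[u]+\Psi(x,Du,u)=0$.*

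*Proof.* Let $u$ be a subsolution and $u'$ a supersolution with $m=\max(u-u')>0$. Maximize $u(x)-u'(y)-|x-y|^2/(2\eta)$. At the maximum, $u(x)-u'(y)\ge m$, and $|x-y|^2/\eta\to0$ as $\eta\to0$.

The subsolution inequality bounds $F(x,p,X)$ from above. Hence (2.1) gives $F(y,p,Y)\le F(x,p,X)+o(1)$. Subtracting the two viscosity inequalities yields $bm\le o(1)$, a contradiction. ∎

**Lemma 2.2 (compactness).** *For each $M>0$, the continuous functions satisfying $-M\le F[u]\le M$ are equicontinuous. Equation (E) is solvable for some $c$, and its solutions have a common Lipschitz constant $K_0$.*

*Proof.* Let
$$\ell(s)=\inf\{H(x,p,\alpha)-2H(x,p/2,\alpha):|p|\ge s,\ x\in\mathbb T^n,\ \alpha\in I\}.$$
We first check that $\ell(s)\to\infty$. Let $\psi(t)=H(x,te,\alpha)$ with $|e|=1$, and let $s\ge2$. The secant of $\psi$ through $s/2$ and $s$ has slope at least $(\psi(s)-\psi(0))/s$, and it lies below $\psi$ at $1$. Evaluating it at $0$ gives
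$$\psi(s)-2\psi(s/2)\ge\frac{\psi(s)-\psi(0)}s-\psi(1),$$
and the right side tends to $\infty$ uniformly.

For $\theta\in[1/2,1)$ we have $\theta p=(2\theta-1)p+2(1-\theta)(p/2)$. Convexity therefore gives
$$F(x,\theta p,\theta X)\le\theta F(x,p,X)-(1-\theta)\ell(|p|). \tag{2.2}$$

Normalize $\min u=0$. Choose $K=K_\theta$ with $h(K)\ge3C_0K$ and $(1-\theta)\ell(K)>2M$. We claim that
$$\theta u(x)-u(y)\le K_\theta|x-y|\quad\text{for all }x,y. \tag{2.3}$$
Otherwise the difference of the two sides has a positive maximum. There $d=|x-y|>0$, because $u\ge0$. We obtain jets of $\theta u$ and $u$ with $|p|=K$ and $k=3K/d$. By (2.2),
$$F(x,p,X)\le\theta M-(1-\theta)\ell(K)<-M.$$
Then (2.1) gives $F(y,p,Y)<-M$, a contradiction.

Taking $\theta=1/2$ in (2.3) bounds $\max u$ by a constant $C_M$. Hence
$$u(x)-u(y)\le(1-\theta)C_M+K_\theta|x-y|$$
for every $\theta\in[1/2,1)$. This is equicontinuity.

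By Lemma 2.1 and Perron's method, $\lambda u+F[u]=0$ has a solution with $\|\lambda u\|\le\|F(\cdot,0,0)\|$. Along a subsequence $\lambda\to0$, the functions $u-\min u$ converge to a solution of (E), where $c=-\lim\lambda u$.

Finally, choose $K_0$ with
$$h(K_0)\ge3C_0K_0+\gamma|c|+1. \tag{2.4}$$
Suppose $u\in\mathcal S$ and $u(x)-u(y)-K_0|x-y|$ has a positive maximum. Then (2.1) gives $c+d\,h(K_0)\le(1+\gamma d)c+3C_0K_0d$ with $d>0$. This contradicts (2.4). ∎

The next proof uses Krylov's method of shaking the coefficients [Kr, BJ].

**Lemma 2.3 (smoothing).** *Let $E(x,p,X)$ be continuous, periodic in $x$, convex in $(p,X)$ and nonincreasing in $X$. Suppose that for some modulus $\omega$,*
$$E(x,p,X)\le0,\quad X\le_kY,\quad|x-y|\le d\quad\Longrightarrow\quad E(y,p,Y)\le C_0kd^2+\omega(d). \tag{2.5}$$
*Let $w$ be a continuous subsolution of $E[w]\le0$. Then there are smooth periodic functions $w_\eta\to w$ uniformly with $E[w_\eta]\le o(1)$ uniformly as $\eta\to0$. If $w$ is Lipschitz and $\omega$ is linear, then $\|Dw_\eta\|$ is bounded in terms of $\operatorname{Lip}w$, $\omega$, $C_0$ and $n$.*

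*Proof.* Put $E^\eta(x,p,X)=\max_{|e|\le\eta}E(x+e,p,X)$, and consider the equation
$$\zeta+\max\{E^\eta[\zeta],0\}=w.$$
The function $w$ is a supersolution, and a sufficiently negative constant is a subsolution. Perron's method gives a bounded upper semicontinuous subsolution $\zeta\le w$ whose lower envelope $\zeta_*$ is a supersolution.

Let $(x,y)$ maximize $w(x)-\zeta_*(y)-|x-y|^2/(2\eta)$. Comparing with the point $(y,y)$ gives $|x-y|^2\le2\eta(w(x)-w(y))$. Thus $d=|x-y|+\eta$ satisfies $d^2/\eta\to0$, and $d=O(\eta)$ if $w$ is Lipschitz.

By (2.5), $E^\eta(y,p,Y)\le3C_0d^2/\eta+\omega(d)$. The supersolution inequality at $y$ gives
$$\sup(w-\zeta_*)\le w(x)-\zeta_*(y)\le\rho:=w(x)-w(y)+3C_0d^2/\eta+\omega(d).$$
Here $\rho\to0$, and $\rho=O(\eta)$ in the Lipschitz case. We conclude that $w-\rho\le\zeta\le w$, and hence that $E^\eta[\zeta]\le\rho$.

Let $\hat\zeta$ be a sup-convolution of $\zeta$, with parameter so small that maximizers lie within $\eta/2$ of the base point. It is semiconvex. At each point $\xi$ where it is twice differentiable,
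$$E(x,D\hat\zeta(\xi),D^2\hat\zeta(\xi))\le\rho\quad\text{for all }|x-\xi|\le\eta/2.$$
Let $w_\eta$ be the mollification of $\hat\zeta$ at scale $\eta/2$. The distributional Hessian of a semiconvex function dominates its almost everywhere Hessian. Ellipticity and Jensen's inequality therefore give $E[w_\eta]\le\rho$.

Finally, $\|\hat\zeta-w\|\le\rho+\sup_{|x-y|\le\eta}|w(x)-w(y)|$, so $w_\eta\to w$. In the Lipschitz case, $\|Dw_\eta\|\le\operatorname{Lip}w+C\|\hat\zeta-w\|/\eta$, which is bounded. ∎

**Corollary 2.4.**

- **(a)** *Let $w,q$ be continuous with $F[w]\le q$, and let $\eta>0$. There is a smooth $w_\eta$ with $\|w_\eta-w\|\le\eta$ and $F[w_\eta]\le q+\eta$. For $w\in\mathcal S$ and $q=c$, we may also require $\|Dw_\eta\|\le K_1$, where $K_1\ge K_0$ depends only on $F$.*
- **(b)** *The set of continuous pairs $(w,q)$ with $F[w]\le q$ is convex.*

*Proof.* By (2.1), the operator $E=F-q$ satisfies (2.5), with $\omega$ linear if $q$ is constant. This gives (a), after relabelling $\eta$. Part (b) follows from (a), the convexity of $F$, and stability. ∎

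**Lemma 2.5 (existence).** *Let $\Psi(x,p,r)$ be continuous, and bounded for bounded $r$. Let $\bar u$ be Lipschitz with $F[\bar u]+\Psi(x,D\bar u,\bar u)\ge c+\delta$ for some $\delta>0$. Suppose that the equation $F+\Psi=c$ has a subsolution below $\bar u$. Then it has a solution $u\le\bar u$ that lies above every subsolution $w\le\bar u$.*

*Proof.* We first find a solution between a given subsolution $w\le\bar u$ and $\bar u$. Truncating in $r$, we may assume that $\Psi$ is bounded. Let $\Psi_k$ be its largest $k$-Lipschitz minorant. The $\Psi_k$ are uniformly bounded and converge to $\Psi$ locally uniformly. For large $k$, the functions $w$ and $\bar u$ are a subsolution and a supersolution of $F+\Psi_k=c$.

Set $\zeta_0=w$ and solve successively
$$(k+1)\zeta_{j+1}+F[\zeta_{j+1}]+\Psi_k(x,D\zeta_{j+1},\zeta_{j+1})=c+(k+1)\zeta_j.$$
By induction, $\zeta_j$ is a subsolution of this equation and $\bar u$ is a supersolution. Lemma 2.1 and Perron's method give continuous solutions with $\zeta_j\le\zeta_{j+1}\le\bar u$.

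By Lemma 2.2, the $\zeta_j$ converge uniformly to a solution of $F+\Psi_k=c$. By Lemma 2.2 again, a subsequence of these solutions converges as $k\to\infty$ to the desired solution.

Now fix one subsolution $w_0\le\bar u$. The solutions between $w_0$ and $\bar u$ form a nonempty compact set. Choose $u$ in it maximizing $\int u\,dx$. For any subsolution $w\le\bar u$, there is a solution between $\max(u,w)$ and $\bar u$. That solution must equal $u$, so $w\le u$. ∎

## 3. Mather measures and correctors

The Lagrangian $L$ is continuous and superlinear in $v$. Put
$$\beta(z,p)=H(x,p,\alpha)+L(z)-p\cdot v\ge0.$$
Fix $N$ such that $\beta\ge1$ whenever $|p|\le K_1+1$ and $|v|\ge N$. Let $Z_N=\{z\in Z:|v|\le N\}$, a compact set.

For $\phi\in C^2$ we always have $\mathcal L\phi-L\le F[\phi]$. Moreover,
$$|D\phi(x)|\le K_1+1\ \Longrightarrow\ F[\phi](x)=(\mathcal L\phi-L)(z)\ \text{ and }\ \beta(z,D\phi(x))=0 \tag{3.1}$$
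for some $z=(x,v,\alpha)\in Z_N$. Indeed, take a maximizing $\alpha$ and any $v\in\partial_pH(x,D\phi(x),\alpha)$.

Under (G), the function $g$ is continuous, and
$$\beta(z,p)=0\ \Longrightarrow\ G(x,p,r)=g(z,r). \tag{3.2}$$
This is trivial if $G$ is independent of $p$. In the strictly convex case, $D_vL(z)$ is the unique zero of $\beta(z,\cdot)$, and it depends continuously on $z$.

**Lemma 3.1 (duality).** *The minimum of $\int L\,d\mu$ over closed measures is $-c$. In particular, $c$ is unique. The set $\mathcal M$ is a nonempty compact convex set of measures on $Z_N$. For $\psi\in C(Z_N)$,*
$$\max_{\mu\in\mathcal M}\int\psi\,d\mu=\inf_{\phi\in C^2,\ s\ge0}\ \max_{Z_N}\,[\psi+\mathcal L\phi-s(L+c)]. \tag{3.3}$$

*Proof.* Take $w\in\mathcal S$ and its approximations $w_\eta$ from Corollary 2.4. For a closed measure $\mu$,
$$\mu(|v|\ge N)\le\int\beta(z,Dw_\eta)\,d\mu\le\int(F[w_\eta]+L)\,d\mu\le\int(L+c)\,d\mu+\eta.$$
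Thus $\int(L+c)\,d\mu\ge0$, and equality forces $\mu$ to be carried by $Z_N$. Let $\mathcal M'$ be the compact convex set of closed measures for which equality holds.

Apply the minimax theorem [Si] to $\int[\psi+\mathcal L\phi-s(L+c)]\,d\mu$. This expression is continuous and affine in $\mu$ and in $(\phi,s)$, and $\mu$ ranges over the compact convex set of probability measures on $Z_N$. Its infimum over $(\phi,s)$ is $\int\psi\,d\mu$ if $\mu\in\mathcal M'$, and $-\infty$ otherwise. This proves (3.3) with $\mathcal M'$ in place of $\mathcal M$, where the left side is read as $-\infty$ if $\mathcal M'=\emptyset$.

It remains to show that $\mathcal M'\neq\emptyset$, since then $\mathcal M'=\mathcal M$. Let $s>0$, and let $x$ minimize $w-\phi/s$. Then $|D\phi(x)/s|\le K_0$ and $F[\phi/s](x)\ge c$. By (3.1), $\max_{Z_N}[\mathcal L\phi-s(L+c)]\ge0$. By continuity this also holds for $s=0$. So the right side of (3.3) is nonnegative for $\psi=0$. ∎

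From now on we assume (G). The statements below also apply along sequences $\lambda_j\to0$, by setting $G_\lambda=G$ for the other values of $\lambda$.

**Lemma 3.2 (constraint on limits).** *Let $\lambda_j\to0$, and let $u_j\in B_R$ solve $(P_{\lambda_j})$. Then $(u_j)$ is precompact, and all its limit points belong to $\mathcal E$.*

*Proof.* We have $|F[u_j]-c|\le C\lambda_j$ in the viscosity sense for large $j$. By Lemma 2.2 and stability, we may assume that $u_j\to u\in\mathcal S$.

Fix $\varepsilon>0$. We claim that for large $j$,
$$\beta(z,p)+\lambda_jG_{\lambda_j}(x,p,u_j(x))\ge\lambda_j\big(g(z,u(x))-\varepsilon\big)\quad\text{on }Z_N\times\mathbb R^n. \tag{3.4}$$
Suppose this fails at points $(z_j,p_j)$ along a subsequence. Then $\beta(z_j,p_j)=O(\lambda_j)$, so $p_j$ is bounded by superlinearity. A limit point $(z,p)$ satisfies $\beta(z,p)=0$. Since $\beta\ge0$, it also satisfies $G(x,p,u(x))\le g(z,u(x))-\varepsilon$. This contradicts (3.2).

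Fix such a $j$, and let $\psi(z)=L(z)+c-\lambda_j(g(z,u(x))-\varepsilon)$. By (3.4), $u_j$ is a subsolution of $E\le0$, where
$$E(x,p,X)=\max_{|v|\le N,\ \alpha\in I}\{-\operatorname{tr}(A(x,\alpha)X)+v\cdot p-\psi(x,v,\alpha)\}.$$
This operator satisfies (2.5), with $\omega$ a modulus of continuity of $\psi$ on $Z_N$. Lemma 2.3 gives smooth $\phi_\eta$ with $\mathcal L\phi_\eta\le\psi+o(1)$ on $Z_N$.

Integrating against $\mu\in\mathcal M$ and letting $\eta\to0$ gives $\int\psi\,d\mu\ge0$. That is, $\int g(z,u(x))\,d\mu\le\varepsilon$. Hence $\Gamma(u)\le0$. ∎

**Lemma 3.3 (corrector).** *Let $w\in\mathcal E^\circ$. There are $\delta,C>0$ and, for small $\lambda$, functions $w^\lambda\in C^2(\mathbb T^n)$ with $\|w^\lambda-w\|\le C\lambda$ and*
$$F[w^\lambda](x)+\lambda G_\lambda(x,Dw^\lambda(x),r)\le c-\delta\lambda\quad\text{whenever }|r-w(x)|\le\delta. \tag{3.5}$$
*In particular, $w^\lambda$ is a classical strict subsolution of $(P_\lambda)$ for small $\lambda$.*

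*Proof.* By (3.3), there are $\phi\in C^2$, $s\ge0$ and $\varepsilon>0$ such that
$$g(z,w(x))+\mathcal L\phi-s(L+c)\le-2\varepsilon\quad\text{on }Z_N.$$
Let $\tilde w$ be the approximation of $w$ from Corollary 2.4 with $\eta=\lambda^2$. It satisfies $\mathcal L\tilde w-(L+c)\le\lambda^2$. For $\lambda s\le1$, define
$$w^\lambda=(1-\lambda s)\tilde w+\lambda\phi.$$
Then $\|w^\lambda-w\|\le C\lambda$. Adding the two inequalities with weights $\lambda$ and $1-\lambda s$ gives
$$\mathcal Lw^\lambda-(L+c)+\lambda g(z,w(x))\le\lambda^2-2\varepsilon\lambda\quad\text{on }Z_N.$$
For small $\lambda$ we have $\|Dw^\lambda\|\le K_1+1$. Evaluate the last inequality at the point $z$ given by (3.1), and use (3.2):
$$F[w^\lambda]+\lambda G(x,Dw^\lambda,w)\le c+\lambda^2-2\varepsilon\lambda.$$
On compact sets, $G$ is uniformly continuous and $G_\lambda\to G$ uniformly. So (3.5) holds for a sufficiently small $\delta>0$. ∎

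**Corollary 3.4 (no touching).** *Let $u$ be a uniform limit of solutions $u_j$ of $(P_{\lambda_j})$, with $\lambda_j\to0$. Then $\min(u-w)\ne0$ for every $w\in\mathcal E^\circ$.*

*Proof.* Suppose $\min(u-w)=0$. At a minimum point $x_j$ of $u_j-w^{\lambda_j}$ we have $u_j(x_j)-w(x_j)\to0$. For large $j$, the supersolution inequality at $x_j$ contradicts (3.5) with $r=u_j(x_j)$. ∎

**Lemma 3.5 (lifting).** *For every subsolution $w$ of (E), there is $\bar w\in\mathcal S$ such that $\bar w\ge w$, and $\bar w=w$ $\mu$-a.e. for every $\mu\in\mathcal M$.*

*Proof.* Take $\bar u\in\mathcal S$ with $\bar u\ge w+1$. By Lemma 2.5, the equation $F[u]+\lambda(u-w)=c$ has a solution between $w$ and $\bar u$. Apply Lemma 3.2 with $G=r-w(x)$. Any limit point $\bar w$ belongs to $\mathcal S$, lies above $w$, and satisfies $\int(\bar w-w)\,d\mu\le0$ for all $\mu\in\mathcal M$. ∎

## 4. Proofs of Theorems 2 and 3

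**Proof of Theorem 2.**

**(a)** Choose $\bar u\in\mathcal S$ with $\bar u\ge R+1$. Put
$$\tilde G_\lambda=G_\lambda+\Lambda\max\{r-R,0\},$$
with $\Lambda$ so large that $\tilde G_\lambda(x,p,\bar u(x))\ge1$ for small $\lambda$. Then $\bar u$ is a strict supersolution of the modified equation. The modified functional satisfies $\tilde\Gamma\ge\Gamma$, with equality on functions bounded above by $R$. Hence $\mathcal E$ and $\mathcal E^\circ$ are unchanged.

Since $\mathcal E^\circ\ne\emptyset$, Lemma 3.3 provides a bounded family of subsolutions below $\bar u$. Lemma 2.5 then gives a bounded family of solutions $u_\lambda\le\bar u$ of the modified equation. Each lies above all subsolutions of that equation that are below $\bar u$.

By Lemmas 2.2 and 3.2, this family is precompact, and each limit point $u$ belongs to $\mathcal E$. Thus $u\le u^+$. For each $w\in\mathcal E^\circ$ we have $u_\lambda\ge w^\lambda$ for small $\lambda$. Thus $u\ge u^-$.

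It follows that $\|u_\lambda\|<R$ for small $\lambda$. The modified and original equations coincide for functions bounded above by $R$. So $u_\lambda$ is the maximal solution of $(P_\lambda)$ in $B_R$.

**(b)** If $u^-=u^+$, convergence follows from (a). Otherwise choose $w\in\mathcal E$ and $x_0$ with $w(x_0)>u^-(x_0)$. For each $j$, the following hold for all sufficiently small $\lambda$.

- By Lemma 3.3, the equation with perturbation $G-1/j$ has a subsolution within $1/j$ of $w$.
- By Lemma 3.2, every solution in $B_R$ of the equation with perturbation $G+1/j$ is at most $u^-+1/j$.

Choose $\lambda_1>\lambda_1'>\lambda_2>\lambda_2'>\dots\to0$ accordingly. Put $G_{\lambda_j}=G-1/j$ and $G_{\lambda_j'}=G+1/j$, and $G_\lambda=G$ otherwise. For large $j$,
$$u_{\lambda_j}(x_0)\ge w(x_0)-1/j,\qquad u_{\lambda_j'}(x_0)\le u^-(x_0)+1/j.$$
So the maximal solutions do not converge.

**(c)** If $G$ is convex in $r$, then $\Gamma$ is convex. Let $w\in\mathcal E$, $w_0\in\mathcal E^\circ$ and $t\in(0,1)$. By Corollary 2.4(b), $w_t=(1-t)w+tw_0$ is a subsolution of (E), and $\Gamma(w_t)<0$. Its lift from Lemma 3.5 belongs to $\mathcal E^\circ$, so $w_t\le u^-$. Letting $t\to0$ gives $u^+\le u^-$.

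In general, let $u_s^\pm$ be the functions associated with $G-s$. They are $K_0$-Lipschitz, and $u_s^-\le u_s^+\le u_{s'}^-$ for $s<s'$. The open intervals $(\int u_s^-dx,\int u_s^+dx)$ are therefore pairwise disjoint. Only countably many of them are nonempty.

**(d)** The hypothesis gives $u^-=u^+$ directly. Let $u$ be a limit point of solutions in $B_R$. By Lemma 3.2, $u\in\mathcal E$. Suppose that $w\in\mathcal E$ and $t=\max(w-u)>0$. Then $w-t\in\mathcal E^\circ$ and $\min(u-(w-t))=0$, contradicting Corollary 3.4. Hence $u=u^+$, and precompactness gives convergence. ∎

**Proof of Theorem 3.** Define $G'(x,p,r)=G(x,p,u(x))+r-u(x)$. The associated functional is
$$\Gamma'(w)=\max_{\mu\in\mathcal M}\int[g(z,u(x))+w-u]\,d\mu.$$

Assume (a), with solutions $u_j\to u$. Lemma 3.2 gives $u\in\mathcal E$. Each $u_j$ also solves the equation with perturbation $G_{\lambda_j}(x,p,u_j(x))+r-u_j(x)$, and these perturbations converge to $G'$.

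Given $w\in\mathcal S$, put $w'=w-\max(w-u)$. Corollary 3.4 gives $\Gamma'(w')\ge0$. So for some $\mu\in\mathcal M$,
$$\int g(z,u(x))\,d\mu+\int(w'-u)\,d\mu\ge0.$$
Both terms are nonpositive, so both vanish. This is (b).

Assume (b). Then $\Gamma'(u)\le0$. If $w\in\mathcal S$ and $\Gamma'(w)\le0$, the measure in (b) gives $\max(w-u)\le0$. Thus $u$ is the largest element of $\{w\in\mathcal S:\Gamma'(w)\le0\}$.

Since $\Gamma'(w-t)=\Gamma'(w)-t$, Theorem 2(a),(d) gives solutions $u_\lambda\to u$ of $F+\lambda G'=c$. They solve $(P_\lambda)$ with
$$G_\lambda(x,p,r)=G\big(x,p,r+u(x)-u_\lambda(x)\big)+u_\lambda(x)-u(x).$$
This family converges to $G$ and satisfies (G). ∎

## 5. Proof of Theorem 1

Equation $(E_\lambda)$ is $(P_\lambda)$ with $G_\lambda=f(x,\lambda r)/\lambda+V$ and $G=ar+V$. Since the elements of $\mathcal S$ are $K_0$-Lipschitz,
$$\big|\Gamma(w)-\max\{m_-w(0),\,m_+w(0)\}\big|\le C\quad\text{for }w\in\mathcal S.$$
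Hence $\mathcal E$ is bounded above if $m_+>0$. Also, $\kappa=-\infty$ if $m_->0$, and $\kappa$ is finite if $m_-\le0\le m_+$.

**Part 3.** If $m_+\le0$, then $\mathcal E$ is invariant under adding positive constants.

**Part 2.** If $\kappa>0$, then $\mathcal E=\emptyset$, and Lemma 3.2 gives nonexistence. If $\kappa<0$, apply Theorem 2(a),(c).

Suppose in addition that $f$ is convex in $r$, and let $w$ be any subsolution of $(E_\lambda)$. By Corollary 2.4(b), $(1-t)u_\lambda+tw$ is a subsolution. For small $t>0$ it is at most $R$, hence at most $u_\lambda$. Thus $w\le u_\lambda$.

**Part 1.** For $t>0$ we have $\Gamma(w-t)\le\Gamma(w)-tm_-$. Theorem 2(a),(d) gives existence, and convergence to $u_0\in\mathcal E$ of all solutions in $B_R$.

For uniqueness we take convex combinations with a strict subsolution, a standard device also used for sign-changing discounts in [JYZ]. Suppose that $\lambda_j\to0$ and that $u_j,u_j'\in B_R$ solve $(E_{\lambda_j})$, with $\max(u_j-u_j')>0$. Put
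$$a_j=\int_0^1\partial_rf\big(x,\lambda_j(tu_j+(1-t)u_j')\big)\,dt,\qquad V_j=V+\frac{f(x,\lambda_ju_j)}{\lambda_j}-a_ju_j.$$
Then $a_j\to a$ and $V_j\to V$ uniformly, and both $u_j$ and $u'_j$ solve
$$F[u]+\lambda_j(a_ju+V_j)=c.$$
Apply Lemma 3.3 to these equations with $w=u_0-1$. For large $j$ we get a strict subsolution $w_j<u_j'$.

Fix such a $j$. Choose $t\in(0,1)$ so that $\zeta=(1-t)u_j+tw_j$ satisfies $\max(\zeta-u_j')=0$. By Corollary 2.4, there are smooth $\zeta_\eta\to\zeta$ with
$$F[\zeta_\eta]\le c-\lambda_j(a_j\zeta+V_j)-t\delta\lambda_j+\eta.$$
At a maximum point $x_\eta$ of $\zeta_\eta-u_j'$, the supersolution inequality for $u_j'$ gives
$$t\delta\lambda_j\le\lambda_ja_j(x_\eta)(u_j'-\zeta)(x_\eta)+\eta.$$
The right side tends to $0$ as $\eta\to0$, a contradiction. This proves uniqueness in $B_R$.

Now let $f$ be nondecreasing in $r$, and let $u'$ be any solution of $(E_\lambda)$. Suppose $m=\max(u'-u_\lambda)>0$. For small $\varepsilon>0$, the function $u'-m+\varepsilon$ is a subsolution, is at most $R$, and exceeds $u_\lambda$ somewhere. This is impossible, so $u'\le u_\lambda$.

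For a lower bound, fix $0<t<R-\|u_0\|$ and take $w^\lambda$ from Lemma 3.3 for $w=u_0-t$. At a minimum point of $u'-w^\lambda$, the supersolution inequality gives $f(x,\lambda u')>f(x,\lambda w^\lambda)$. Hence $u'>w^\lambda\ge-R$ for small $\lambda$. So $u'\in B_R$, and $u'=u_\lambda$.

**The final assertion.** Sufficiency is part 1. If $m_-\le0<m_+$, a large constant $V$ makes $\kappa>0$, so there is no bounded family of solutions. If $m_+\le0$, then $u_0$ is not finite. ∎

## 6. Extreme measures and the case $\kappa=0$

The following lemma replaces the first-order fact that two solutions differ by a constant on each static class. Extreme Mather measures are also used in [NYZ].

**Lemma 6.1.** *If $\mu$ is an extreme point of $\mathcal M$ and $w,w'\in\mathcal S$, then $w-w'$ is constant $\mu$-a.e.*

*Proof.* Take $w_\eta,w'_\eta$ from Corollary 2.4. Put $y=w-w'$ and $y_\eta=w_\eta-w_\eta'$.

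The function $\mathcal Lw_\eta-L-c$ is at most $\eta$ and has integral zero. It therefore tends to $0$ in $L^1(\mu)$. The same holds for $w'_\eta$, so $\mathcal Ly_\eta\to0$ in $L^1(\mu)$.

Integrate the identity
$$\mathcal L(\phi\psi)=\phi\mathcal L\psi+\psi\mathcal L\phi-2AD\phi\cdot D\psi$$
against $\mu$. With $\phi=\psi=y_\eta$, we get $\int ADy_\eta\cdot Dy_\eta\,d\mu\to0$. With $\psi=y_\eta$ and $\phi$ fixed, the Cauchy–Schwarz inequality then gives $\int y\,\mathcal L\phi\,d\mu=0$.

Let $\bar y=\int y\,d\mu$. For small $\varepsilon>0$, the measures $(1\pm\varepsilon(y-\bar y))\mu$ are therefore closed probability measures. Their average is the minimizer $\mu$, so both belong to $\mathcal M$. Extremality gives $y=\bar y$ $\mu$-a.e. ∎

For the rest of this section we consider $(E_\lambda)$. Extreme measures with nonpositive mean affect solvability, but not the value of the limit.

**Corollary 6.2.** *If $\mathcal E\ne\emptyset$, then*
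$$u_0=\sup\Big\{w\in\mathcal S:\int(aw+V)\,d\mu\le0\text{ for every extreme }\mu\in\mathcal M\text{ with }\int a\,d\mu>0\Big\}.$$

*Proof.* The inequality "$\le$" is clear. Let $w$ belong to the set on the right, let $w_0\in\mathcal E$, and let $\bar w$ be the lift of $\max(w,w_0)$.

For extreme $\mu$, Lemma 6.1 shows that $\mu$-a.e. either $\bar w=w_0$, or $\bar w=w=w_0+k$ with a constant $k>0$. In the first case $\int(a\bar w+V)\,d\mu\le0$ is clear. In the second case it follows from the condition on $w$ if $\int a\,d\mu>0$, and from the condition on $w_0$ otherwise. By the Krein–Milman theorem, $\bar w\in\mathcal E$. Hence $w\le u_0$. ∎

Let $\mathsf M\subset\mathbb T^n$ be the closure of the union of the projected supports of the Mather measures.

**Proposition 6.3.** *Suppose that $m_+>0$ and that $(E_\lambda)$ has a bounded family of subsolutions for small $\lambda$. Suppose also that:*

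- **(N)** *$\int a\,d\mu\ne0$ for every extreme $\mu\in\mathcal M$;*
- **(D)** *$(w-w')(\mathsf M)$ has empty interior for all $w,w'\in\mathcal S$.*

*Then for large $R$ and small $\lambda$ there is a maximal solution in $B_R$, and it converges uniformly to $u_0$. This includes the case $\kappa=0$.*

*Proof.* Repeat the construction in Theorem 2(a) with the given subsolutions. It yields maximal solutions $u_\lambda$ whose limit points lie in $\mathcal E$. Let $u_{\lambda_j}\to u$, and suppose that $\max(w-u)>0$ for some $w\in\mathcal E$.

By (D), some interval $[t-2\varepsilon,t+2\varepsilon]\subset(0,\max(w-u))$ misses the compact set $(w-u)(\mathsf M)$. Put
$$w'=w-t,\qquad V'=V-\Lambda\max\{u-\varepsilon-w',0\},\qquad\text{where }\Lambda\varepsilon>\|aw'+V\|.$$
Let $\mu$ be extreme. Then $w-u=k$ $\mu$-a.e. for a constant $k$ with $|k-t|>2\varepsilon$.

- Suppose $k>t$. The affine function $\tau\mapsto\int(a(u+\tau)+V)\,d\mu$ is nonconstant by (N), and it is nonpositive at $0$ and at $k$. It is therefore negative at $k-t$.
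- Suppose $k<t$. Then $V'\le V-\Lambda\varepsilon$ $\mu$-a.e.

In both cases $\int(aw'+V')\,d\mu<0$. The maximum of this integral over $\mathcal M$ is attained at an extreme point, so it is negative.

Lemma 3.3 now gives classical subsolutions $w_j\to w'$ of $(E_{\lambda_j})$ with potential $V'$. For large $j$ we have $V'=V$ on $\{w_j\ge u_{\lambda_j}\}$. Thus $\max(u_{\lambda_j},w_j)$ is a subsolution with potential $V$. It is at most $R$ and exceeds $u_{\lambda_j}$ somewhere, contradicting maximality. Hence $u=u_0$. ∎

In [NYZ], the sign hypothesis implies (N), because an extreme Mather measure is carried by one of the two separated parts of the Aubry set. Their hypothesis on the Mather quotient implies (D), because differences of solutions are Lipschitz functions on that quotient.

## 7. Unbounded perturbations and examples

**Remark 7.1.** Assume the inequality in (A3), and that $H$ is strictly convex. Let $G_\lambda\to G$ locally uniformly, with no bound in $p$. Suppose that on compact sets the Lipschitz constant of $\lambda G_\lambda$ in $(x,r)$ tends to $0$. Then Theorem 2(a),(c),(d) holds within the class of $K_0$-Lipschitz functions.

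To prove this, multiply $G_\lambda$ by a compactly supported cutoff $\chi(p)$ equal to $1$ on $\{|p|\le K_0\}\cup D_vL(Z_N)$. This does not change $\Gamma$, and (G) now holds. Let $u\in B_R$ solve the cut-off equation, and apply the last step of the proof of Lemma 2.2 twice.

1. Use a large $K$ such that $\chi$ vanishes on $|p|=K$. This gives $\operatorname{Lip}u\le K$.
2. Use $K_0$. By step 1 the perturbation contributes only $o(1)\,d$, which is absorbed by the margin in (2.4).

So $u$ is $K_0$-Lipschitz for small $\lambda$, and the two equations coincide for such functions.

This covers contact equations $\mathcal H(x,Du,\lambda u)+\lambda V=\operatorname{tr}(AD^2u)+c$ with $\mathcal H\in C^1$ and $V$ Lipschitz. Structural conditions are needed only on $\mathcal H(\cdot,\cdot,0)$. It also recovers the Lipschitz regularity of $u_\lambda$ in [CZ].

**Example 7.2 (the sign conditions).** Let $I$ be a point and $H=|p|^2-W(x)$, where $W$ is Lipschitz and $\min W=0$. Suppose that $A$ vanishes on $\{W=0\}$. Then $c=0$, and $\mathcal M$ consists of all probability measures on $\{W=0\}\times\{v=0\}$. So $m_->0$ means that $a>0$ on $\{W=0\}$, and $m_+>0$ means that $a>0$ at one point of this set. Elsewhere $a$ is arbitrary.

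**Example 7.3 (maximality is needed in Theorem 1(2)).** On $\mathbb T^1$, take $F=p^2-\sin^2(2\pi x)$, $a=\cos2\pi x$ and $f=ar$. The functions
$$\hat u=\frac{1-|\cos2\pi x|}{2\pi},\qquad w=\frac{1-\cos2\pi x}{2\pi}$$
belong to $\mathcal S$. With $V=-a\hat u$, the function $\hat u$ solves $(E_\lambda)$ for every $\lambda$.

Here $\Gamma(u)=\max\{u(0),-u(1/2)\}$. Thus $w\in\mathcal E$ and $\kappa\le\Gamma(w-\frac1{2\pi})<0$. But $u_0(1/2)\ge1/\pi>\hat u(1/2)$. So two bounded families of solutions have different limits.

**Example 7.4 (exceptional constants occur in Theorem 2(c)).** Take $F=|p|^2$ and $G=(r-1)^2(r+2)$. Then $\mathcal S$ consists of the constants, $u^-=-2$ and $u^+=1$.

## References

[AT] S. Armstrong, H. V. Tran, *Viscosity solutions of general viscous Hamilton–Jacobi equations*, Math. Ann. 361 (2015).

[BJ] G. Barles, E. R. Jakobsen, *On the convergence rate of approximation schemes for Hamilton–Jacobi–Bellman equations*, M2AN 36 (2002).

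[C] Q. Chen, *The selection problem for a new class of perturbations of Hamilton–Jacobi equations and its applications*, arXiv:2412.20958.

[CFZZ] Q. Chen, A. Fathi, M. Zavidovique, J. Zhang, *Convergence of the solutions of the nonlinear discounted Hamilton–Jacobi equation: the central role of Mather measures*, arXiv:2301.10478.

[CIL] M. G. Crandall, H. Ishii, P.-L. Lions, *User's guide to viscosity solutions of second order partial differential equations*, Bull. Amer. Math. Soc. 27 (1992).

[CLP] I. Capuzzo Dolcetta, F. Leoni, A. Porretta, *Hölder estimates for degenerate elliptic equations with coercive Hamiltonians*, Trans. Amer. Math. Soc. 362 (2010).

[CZ] Q. Chen, Z.-X. Zhu, *A new selection problem for degenerate viscous Hamilton–Jacobi equations*, arXiv:2605.12996.

[DFIZ] A. Davini, A. Fathi, R. Iturriaga, M. Zavidovique, *Convergence of the solutions of the discounted Hamilton–Jacobi equation*, Invent. Math. 206 (2016).

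[DNYZ] A. Davini, P. Ni, J. Yan, M. Zavidovique, *Convergence/divergence phenomena in the vanishing discount limit of Hamilton–Jacobi equations*, arXiv:2411.13780.

[Ev] L. C. Evans, *The perturbed test function method for viscosity solutions of nonlinear PDE*, Proc. Roy. Soc. Edinburgh A 111 (1989).

[Go] D. A. Gomes, *A stochastic analogue of Aubry–Mather theory*, Nonlinearity 15 (2002).

[IMT] H. Ishii, H. Mitake, H. V. Tran, *The vanishing discount problem and viscosity Mather measures. Part 1*, J. Math. Pures Appl. 108 (2017).

[JYZ] L. Jin, J. Yan, K. Zhao, *On the inhomogeneous discounted Hamilton–Jacobi equations*, arXiv:2605.05670.

[Kr] N. V. Krylov, *On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients*, Probab. Theory Related Fields 117 (2000).

[MT] H. Mitake, H. V. Tran, *Selection problems for a discount degenerate viscous Hamilton–Jacobi equation*, Adv. Math. 306 (2017).

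[NYZ] P. Ni, J. Yan, M. Zavidovique, *Selection of critical solutions in non-monotone vanishing discount problems*, arXiv:2609.24032.

[NZ] P. Ni, M. Zavidovique, *Nonlinear selection in vanishing discount problems for Hamilton–Jacobi equations*, arXiv:2611.15399.

[Si] M. Sion, *On general minimax theorems*, Pacific J. Math. 8 (1958).

[Za] M. Zavidovique, *Convergence of solutions for some degenerate discounted Hamilton–Jacobi equations*, Anal. PDE 15 (2022).

[Zh] J. Zhang, *Limit of solutions for semilinear Hamilton–Jacobi equations with degenerate viscosity*, arXiv:2205.07569.
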